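\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Su}{\mathbf{S}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Abelian Subgroups of the Torelli Group: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T$ be the Torelli group of a closed oriented surface of genus $g\geq 2$. Vautaw classified the multitwists in $\T$ and deduced that Abelian subgroups of $\T$ have rank at most $2g-3$; Ivanov later reproved both results. We simplify both proofs. First, we obtain the classification from a longest path in a graph, without Menger's theorem. Second, we prove the rank bound without using the classification at all. If a suitable reduction system cuts the surface into $\nu$ pieces, then multitwists contribute at most $\nu-1$ to the rank and each piece $\V$ at most $-\chi(\V)-1$. These numbers add up to $2g-3$.
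\end{abstract}

\section{Introduction}

This section fixes conventions and lists the standard facts that we assume. The theorems proved in Section~3 are due to Vautaw \cite{V}, and the remarks there compare our proofs with his and with those of Ivanov \cite{I2}. The proof of the main one, Theorem~\ref{main}, consists of formula~(\ref{cycles}) and Lemmas~\ref{twists} and~\ref{pieces}, and can be read on its own.

\subsection{Surfaces}

We write $\Su$ for a closed, connected, oriented surface of genus $g\geq2$, and $\V$ for a connected oriented surface with $\chi(\V)<0$ that is closed or finitely punctured. The mapping class group of $\V$ is $\M(\V)$. The \emph{Torelli group} $\T$ is the kernel of the action of $\M(\Su)$ on $H_1(\Su)=H_1(\Su;\Z)$. The \emph{rank} of an Abelian group $\A$ is $\dim_{\mathbb Q}(\A\otimes\mathbb Q)$. It is additive in short exact sequences and does not change on passing to a subgroup of finite index.

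A \emph{reduction system} is a set, possibly empty, of disjoint and pairwise nonisotopic simple closed curves, none of which bounds a disc or a once-punctured disc. A reduction system $\E$ on $\Su$ has at most $3g-3$ curves. We call the components of $\Su\setminus\E$ its \emph{pieces} and regard them as punctured surfaces. Their Euler characteristics are negative and have sum $2-2g$.

The Dehn twists $D_\e$, $\e\in\E$, form a basis of a free Abelian group $\D_\E$, whose elements are the \emph{multitwists} on $\E$. We put $\T_\E=\D_\E\cap\T$. Orient the curves arbitrarily, and use the same letter for a curve and its homology class. The multitwist $f=\prod_{\e\in\E}D_\e^{w(\e)}$ acts on $H_1(\Su)$ by
\begin{equation}\label{action}
f(x)-x=\sum_{\e\in\E}w(\e)\,\langle\e,x\rangle\,\e ,
\end{equation}
where $\langle\ ,\ \rangle$ is the intersection form.

For the rank bound we need three general facts about mapping class groups. None of them concerns the Torelli group of $\Su$, and all three also enter the proof in \cite{V}.

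\begin{itemize}
\item[(A)] \emph{Cutting.} The mapping classes of $\Su$ that fix the oriented isotopy class of every curve of $\E$ preserve every piece. Restriction to the pieces is a homomorphism from this group to $\prod_\V\M(\V)$, with kernel $\D_\E$. See \cite[Lemma~2.1]{BLM} or \cite[Proposition~3.20]{FM}.

\item[(B)] \emph{Centralizers.} The centralizer of an element of infinite order in $\M(\V)$ either is virtually cyclic or preserves a nonempty reduction system up to isotopy. Indeed, by Thurston's classification the element is pseudo-Anosov or reducible. In the first case its centralizer is virtually cyclic \cite{M}. In the second its centralizer preserves its essential reduction system, which is nonempty \cite{BLM}. See also \cite[Chapters 7 and 8]{I1}.

\item[(C)] \emph{Small surfaces.} The mapping class group of a thrice-punctured sphere is finite, and that of a once-punctured torus acts faithfully on its first homology. See \cite[Section~2.2]{FM}.
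\end{itemize}

\subsection{Graphs}

Graphs are finite, nonempty and connected, and may have loops and parallel edges. A \emph{path} repeats no vertex. A \emph{cycle} is an embedded circle, which we identify with its set of edges; thus a loop is a cycle, and so is a pair of parallel edges joining distinct vertices. A spanning tree $T$ of a graph with $\nu$ vertices has $\nu-1$ edges, and each edge outside $T$ lies on a cycle whose other edges are in $T$. If $w$ is an integer-valued function on the edges, the \emph{weight} $w(X)$ of a set $X$ of edges is the sum of $w$ over $X$.

\section{Reduction Systems and Their Graphs}

Let $\E$ be a reduction system on $\Su$. As in \cite{V}, its graph $G_\E$ has the pieces as vertices and the curves as edges, each curve joining the pieces on its two sides. The exponents of a multitwist $f=\prod D_\e^{w(\e)}$ are then weights on the edges.

Following a cycle $C$ of $G_\E$ from piece to piece, we obtain an oriented closed curve $\h_C$ on $\Su$ that crosses each curve of $C$ once and misses the rest of $\E$. So $\langle\e,\h_C\rangle$ is $\pm1$ for $\e\in C$ and is $0$ otherwise. For any two cycles $C$ and $C'$, formula~(\ref{action}) gives
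\begin{equation}\label{cycles}
\langle f(\h_C)-\h_C,\ \h_C\rangle=w(C),
\qquad
\langle f(\h_C)-\h_C,\ \h_{C'}\rangle=\sum_{\e\in C\cap C'}\pm w(\e).
\end{equation}

We divide the nonseparating curves of $\E$ into \emph{classes}, putting two curves in the same class when they are homologous up to sign. For distinct curves this means that their union separates $\Su$. These are the b--type and c--type classes of \cite{V}. Separating curves belong to no class.

The classification of multitwists needs one lemma on graphs. Its proof is the classical longest-path argument for finding a cycle with a chord, a problem going back to P\'osa and Czipszer; see \cite{G}.

\begin{lemma}\label{theta}
A graph without loops in which every vertex has degree at least $3$ contains two cycles $C$ and $C'$ with exactly one common edge $e$, such that $C''=(C\cup C')\setminus\{e\}$ is also a cycle.
\end{lemma}

\begin{proof}
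Let $v_0v_1\dots v_k$ be a longest path. It cannot be extended, so every edge at $v_0$ has its other end on the path. Take three such edges $a,e,b$, ending at $v_i,v_j,v_l$ respectively, with $1\leq i\leq j\leq l$. Let $C$ consist of $a$, $e$ and the segment $v_i\dots v_j$ of the path, and let $C'$ consist of $e$, $b$ and the segment $v_j\dots v_l$. The two segments, which may have length zero, avoid $v_0$ and share no edge. Hence $C\cap C'=\{e\}$, and $C''$ is the cycle formed by $a$, $b$ and $v_i\dots v_l$.
\end{proof}

\section{Multitwists and Abelian Subgroups in the Torelli Group}

We begin with multitwists, treating integral and mod $m$ homology together. This covers Theorem~3.1 and Corollary~3.2 of \cite{V}. The proofs of the next three statements make no use of the assumption $g\geq2$.

\begin{theorem}\label{class}
Let $f=\prod_{\e\in\E}D_\e^{w(\e)}$ be a multitwist, and let $R$ be $\Z$ or $\Z/m\Z$ with $m\geq2$. Then $f$ acts trivially on $H_1(\Su;R)$ if and only if the weight of every class of $\E$ is zero in $R$.
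\end{theorem}

\begin{proof}
Form $\F\subseteq\E$ by choosing one curve from each class whose weight is nonzero in $R$. For $\e\in\F$ let $u(\e)$ be the weight of its class. By (\ref{action}), $f$ has the same action on $H_1(\Su;R)$ as $f'=\prod_{\e\in\F}D_\e^{u(\e)}$. If $\F$ is empty, this action is trivial.

Suppose $\F$ is not empty. We find cycles $C,C'$ in $G_\F$ with exactly one common edge $\e$. If $G_\F$ has a loop $\e$, take $C=C'=\{\e\}$. Otherwise every vertex has degree at least $3$, since a vertex of degree $1$ would give a separating curve in $\F$, and a vertex of degree $2$ would give two curves of $\F$ in the same class. Then Lemma~\ref{theta} supplies $C$ and $C'$. In both cases (\ref{cycles}) gives
\[
\langle f'(\h_C)-\h_C,\ \h_{C'}\rangle=\pm u(\e),
\]
which is nonzero in $R$. So the action is not trivial.
\end{proof}

\begin{remark}
The use of two cycles with a single common edge is Vautaw's idea \cite[Lemma~2.3]{V}. Passing to one curve from each class and testing with two curves on the surface follows Ivanov \cite[Section~4]{I2}. Both authors construct the two cycles through a \emph{prescribed} edge, using a case of Menger's theorem. Once the classes of weight zero are discarded, any edge will do, and a longest path finds one. For $R=\Z$ the theorem is also related to the linear independence of the rank-one forms of a unimodular system of vectors \cite{ER}, which we do not use.
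\end{remark}

The other two descriptions of $\T_\E$ given in \cite{V} follow.

\begin{theorem}
A multitwist $f=\prod_{\e\in\E}D_\e^{w(\e)}$ lies in $\T$ if and only if $w(C)=0$ for all cycles $C$ of $G_\E$.
\end{theorem}

\begin{proof}
The condition is necessary by (\ref{cycles}). Suppose $f\notin\T$, and take $\F\neq\emptyset$, $u$ and $f'$ as above, with $R=\Z$. Some cycle $Y$ of $G_\F$ has $u(Y)\neq0$: either a loop, or one of the three cycles of Lemma~\ref{theta}, because $u(C)+u(C')-u(C'')=2u(\e)$. The graph $G_\F$ arises from $G_\E$ by contracting the edges outside $\F$, so $Y=X\cap\F$ for some cycle $X$ of $G_\E$. Now $f$ and $f'$ are multitwists on $\E$ with the same action on homology, and (\ref{cycles}) gives $w(X)=u(Y)\neq0$.
\end{proof}

\begin{corollary}
Choose a curve $\e_K$ in each class $K$ of $\E$. The twists about the separating curves of $\E$ and the bounding pair maps $D_\e D_{\e_K}^{-1}$, for $\e\in K\setminus\{\e_K\}$, form a basis of $\T_\E$. Its rank is therefore $|\E|$ minus the number of classes.
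\end{corollary}

\begin{proof}
The exponent vectors of these maps form a basis of the group of all $w\in\Z^\E$ with $w(K)=0$ for every class $K$. Apply Theorem~\ref{class}.
\end{proof}

As observed in \cite{V}, rank $2g-3$ does occur in $\T$. For $g=2$, take the twist about a nontrivial separating curve. For $g\geq3$, build $\Su$ by gluing $g$ one-holed tori to a sphere with $g$ holes. Let $\E$ consist of the $g$ gluing curves and $g-3$ curves that cut the holed sphere into pairs of pants. All of these separate $\Su$, so $\T_\E=\D_\E\cong\Z^{2g-3}$.

We turn to the upper bound. The two lemmas below use neither Lemma~\ref{theta} nor the preceding results of this section.

\begin{lemma}\label{twists}
If a reduction system $\E$ on $\Su$ has $\nu$ pieces, then $\rank(\T_\E)\leq\nu-1$.
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $G_\E$. Recording the exponents on the edges of $T$ defines a homomorphism $\T_\E\to\Z^{\nu-1}$. Let $f=\prod D_\e^{w(\e)}$ be in its kernel. An edge $\e$ outside $T$ lies on a cycle $C$ whose other edges are in $T$, so by (\ref{cycles}),
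\[
w(\e)=w(C)=\langle f(\h_C)-\h_C,\ \h_C\rangle=0 .
\]
Thus $f=1$, and the homomorphism is injective.
\end{proof}

\begin{lemma}\label{pieces}
Let $\A$ be an Abelian subgroup of $\T$. There are a reduction system $\E$ and a finite-index subgroup $\A'\subseteq\A$, fixing the oriented isotopy class of each curve of $\E$, such that for every piece $\V$ the image $\A_\V$ of $\A'$ in $\M(\V)$ satisfies
\[
\rank(\A_\V)\leq-\chi(\V)-1 .
\]
\end{lemma}

\begin{proof}
Among the reduction systems in which the isotopy class of every curve has finite $\A$--orbit, choose one, $\E$, with the most curves. It may be empty. The subgroup $\A'$ fixing the oriented isotopy classes of these curves has finite index in $\A$, and (A) defines the groups $\A_\V$.

\textbf{Case 1}\quad $\chi(\V)=-1$.
If $\V$ is a thrice-punctured sphere, $\A_\V$ is finite by (C). Otherwise $\V$ is a once-punctured torus. Its intersection form is nondegenerate, so $H_1(\V)$ injects into $H_1(\Su)$. As $\A'\subseteq\T$, the group $\A_\V$ acts trivially on $H_1(\V)$, and is trivial by (C). Either way its rank is $0$.

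\textbf{Case 2}\quad $\chi(\V)\leq-2$.
It suffices to show that $\rank(\A_\V)\leq1$, and we may assume that $\A_\V$ has an element of infinite order. Being Abelian, $\A_\V$ lies in the centralizer of that element. If the centralizer preserved a nonempty reduction system on $\V$, a curve of that system would have finite orbit under $\A'$, and hence under $\A$. That curve bounds no disc or once-punctured disc in $\V$, so in $\Su$ it is nontrivial and isotopic to no curve of $\E$. We could then add it to $\E$, contrary to maximality. By (B) the centralizer is virtually cyclic, and so $\rank(\A_\V)\leq1$.
\end{proof}

\begin{theorem}\label{main}
Every Abelian subgroup $\A$ of the Torelli group of a closed, connected, oriented surface of genus $g\geq2$ has rank at most $2g-3$.
\end{theorem}

\begin{proof}
Take $\E$ and $\A'$ from Lemma~\ref{pieces}, and let $\nu$ be the number of pieces. By (A), the kernel of $\A'\to\prod_\V\A_\V$ lies in $\D_\E\cap\T=\T_\E$. The two lemmas give
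\[
\rank(\A)=\rank(\A')\leq(\nu-1)+\sum_\V\bigl(-\chi(\V)-1\bigr)=-\chi(\Su)-1=2g-3.\qedhere
\]
\end{proof}

\begin{remark}
The plan of cutting the surface and bounding kernel and image separately comes from Birman, Lubotzky and McCarthy \cite{BLM}. Vautaw adapted it to $\T$. The statement of Lemma~\ref{twists}, the first identity in (\ref{cycles}) and the argument of Case~1 are all found in \cite{V}. There, however, the rank of $\T_\E$ is first computed exactly from the classification of multitwists, and a spanning tree is used afterwards to estimate the result. The bound thus depends on edge-disjoint paths, bonds, blocks and contractions. Ivanov \cite{I2} likewise classifies the multitwists, by way of Menger's theorem, before turning to ranks.

The main simplification here is to apply (\ref{cycles}) directly to the cycles determined by a spanning tree, which removes the classification from the proof. In addition, passing to a subgroup of finite index, a standard device, removes the appeals in \cite{V} to Ivanov's purity theorem \cite[Theorem~1.2]{I1} and to the torsion-freeness of $\T$. Finally, the estimate $-\chi(\V)-1$ replaces the count of pieces by genus and number of boundary curves in \cite[Lemma~3.2]{V}.
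\end{remark}

\begin{thebibliography}{9}

\bibitem{BLM} J.\,S. Birman, A. Lubotzky, J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class group}, Duke Math. J. 50 (1983), 1107--1120.

\bibitem{ER} R.\,M. Erdahl, S.\,S. Ryshkov, \emph{On lattice dicing}, European J. Combin. 15 (1994), 459--481.

\bibitem{FM} B. Farb, D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Mathematical Series 49, Princeton University Press (2012).

\bibitem{G} R.\,J. Gould, \emph{Results and problems on chorded cycles: a survey}, Graphs Combin. 38 (2022), article 189.

\bibitem{I1} N.\,V. Ivanov, \emph{Subgroups of Teichm\"uller Modular Groups}, Translations of Mathematical Monographs 115, American Mathematical Society (1992).

\bibitem{I2} N.\,V. Ivanov, \emph{Elements of Torelli topology: I. The rank of abelian subgroups}, arXiv:1609.03623 (2016).

\bibitem{M} J.\,D. McCarthy, \emph{Normalizers and centralizers of pseudo-Anosov mapping classes}, preprint (1982).

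\bibitem{V} W.\,R. Vautaw, \emph{Abelian subgroups of the Torelli group}, Algebr. Geom. Topol. 2 (2002), 157--170.

\end{thebibliography}

\end{document}
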